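\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newcommand{\dimO}{\dim_{\mathrm L}^{\Omega}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{The exact threshold for uniformity of microsets}
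\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the families of scales on which a compact set must have a microset with a uniformly large subset. Given any family $\Omega$ of pairs of scales, consider the lower dimension tested only on $\Omega$. If $\Omega$ satisfies the Nagel--Stein cone condition, then every compact set $K\subset\R^d$ has a microset with a subset for which this dimension equals the Assouad dimension of $K$. Otherwise, there are sets of any Assouad dimension less than $d$ for which it vanishes on every subset of every microset. The case where $\Omega$ consists of all pairs is a theorem of Balka--Orgov\'anyi--Rutar. In our examples, moreover, every microset is null or non-$\sigma$-finite for the Hausdorff and packing measures of every gauge. Finally, we lower the constant $257^\beta$ in the packing estimate of the same authors to the optimal value $2^\beta$.
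\end{abstract}

\maketitle

\section{Introduction}

Magnifying a compact set and passing to a limit often produces a set which is more regular than the original. This paper is about how much regularity can be gained in this way.

Let $K\subset\R^d$ be non-empty and compact, and write $B(x,r)$ for closed balls. A \emph{microset} of $K$, a notion due to Furstenberg \cite{Fu}, is a Hausdorff limit of sets $\lambda_i(K-x_i)\cap B(0,1)$ with $x_i\in K$ and $\lambda_i\ge1$. It is a \emph{weak tangent} if $\lambda_i\to\infty$. These two families are denoted by $\cG_K$ and $\Tan(K)$. Let $N_r(F)$ be the least number of balls of radius $r$ covering $F$. The \emph{Assouad dimension} $\dimA K$ is the infimum of those $s\geq0$ for which there is a $C>0$ with
\[
 N_r(K\cap B(x,R))\le C(R/r)^s\qquad\text{for all }x\in K\text{ and }0<r\le R<1.
\]
The \emph{lower dimension} $\dimL K$ is the supremum of those $s$ for which the reverse inequality holds with some $C>0$. Every microset has Assouad dimension at most $\dimA K$, and this bound is reached in a strong sense.

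\begin{proposition}[\cite{Fu,KOR}]\label{p:Fu}
Every non-empty compact set $K\subset\R^d$ has a weak tangent $E$ with $\cH^{\dimA K}(E)>0$.
\end{proposition}

Orponen asked whether some weak tangent must even contain an Ahlfors--David regular set of dimension $\dimA K$; see also \cite[Question~17.3.1]{Fr}. Balka, Orgov\'anyi and Rutar gave a counterexample. They also proved a counterpart of Proposition~\ref{p:Fu} for the lower dimension and the packing pre-measure $\cP_0^\beta$, strengthening a result of \cite{FHKY}.

\begin{proposition}[\cite{BOR}]\label{p:BOR}
Let $d\in\N$.
\begin{enumerate}
\item For each $0\le\alpha<d$, there is a compact set $K\subset\R^d$ with $\dimH K=\dimA K=\alpha$ such that all non-empty subsets of all microsets of $K$ have lower dimension $0$.
\item Every non-empty compact subset of $\R^d$ of lower dimension $\beta$ has a weak tangent $F$ with $\cP_0^\beta(F)\le257^\beta$.
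\end{enumerate}
\end{proposition}

Part (i) leaves room for two weaker kinds of uniformity. One could test fewer pairs of scales than the lower dimension does. One could also replace powers of $r$ by a general gauge function, which is natural because the construction in \cite{BOR} branches in the same way at every location. We treat both possibilities, and we find the best constant in (ii).

\subsection{Uniformity along prescribed scales}

A \emph{window} is a pair $(u,m)\in[0,\infty)\times[1,\infty)$, representing the scales $R=2^{-u}$ and $r=2^{-u-m}$. A \emph{family of windows} is any set $\Omega$ of windows on which $m$ is unbounded. For a non-empty bounded set $F$, define
\[
 \dimO F=\sup\Bigl\{s\ge0:\ \inf_{(u,m)\in\Omega}\ \inf_{x\in F}\ 2^{-sm}N_{2^{-u-m}}\bigl(F\cap B(x,2^{-u})\bigr)>0\Bigr\}.
\]
Then $\dimL F\le\dimO F\le\dimA F$. The family of all windows gives the lower dimension, the rays $m=cu$ give the lower spectrum of Fraser and Yu \cite{FY}, and the regions $m\ge u\Phi(2^{-u})$ give the lower $\Phi$-dimensions of Garc\'ia, Hare and Mendivil \cite{GHM}.

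\begin{definition}
The family $\Omega$ satisfies the \emph{cone condition} if there is a $C\in\N$ such that, for every $L\in\N$, the set
\[
 \{u:(u,m)\in\Omega\text{ for some }C\le m\le L\}
\]
can be covered by $C$ closed intervals of length $L$.
\end{definition}

Apart from ignoring short windows, this is a form of the condition introduced by Nagel and Stein \cite{NS} for approach regions. Bellow, Jones and Rosenblatt \cite{BJR} showed that it governs the almost everywhere convergence of moving ergodic averages. Our main result is that it also decides how uniform microsets must be, with no intermediate behaviour.

\begin{itheorem}\label{t:A}
Let $d\in\N$ and let $\Omega$ be a family of windows.
\begin{enumerate}
\item Suppose $\Omega$ satisfies the cone condition. Then every non-empty compact set $K\subset\R^d$ has a weak tangent containing a compact set $F$ with
\[
 \dimO F=\dimH F=\dimA K.
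\]
Moreover, $F$ carries a finite measure $\nu$ with $\nu(B(x,r))=r^{\dimA K+o(1)}$ as $r\to0$, uniformly in $x\in F$.
\item Suppose $\Omega$ fails the cone condition. Then for each $0\le\alpha<d$, there is a compact set $K\subset\R^d$ with $\dimH K=\dimA K=\alpha$ such that $\dimO F=0$ whenever $\varnothing\ne F\subset E\in\cG_K$.
\end{enumerate}
\end{itheorem}

Proposition~\ref{p:BOR}(i) is the case of all windows. More generally, the region $m\ge u\Phi(2^{-u})$ fails the cone condition whenever $\Phi(R)\to0$ as $R\to0$. So the lower dimension in that result may be replaced by any such lower $\Phi$-dimension, however slowly $\Phi$ decays. It cannot be replaced by the quasi-lower dimension of \cite{CDW}: the measure in (i) shows that $F$ has quasi-lower dimension $\dimA K$. For sparse families, the answer is not determined by the size of $m$ relative to $u$. For example, the windows $(m^2,m)$ fall under (i) if $m$ runs through the numbers $2^{2^k}$, and under (ii) if $m$ runs through the numbers $2^k$.

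Part (i) is proved in Section~\ref{s:pos}, by combining an entropy estimate with the maximal inequality given by the cone condition. Part (ii) follows from the next theorem.

\subsection{Gauge functions and the size of microsets}

A \emph{gauge} is a non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$ and tends to $0$ at $0$. No doubling condition is imposed. We write $\cH^h$ for the associated Hausdorff measure. The packing pre-measure $\cP_0^h(F)$ is the limit as $\delta\to0$ of the supremum of $\sum_i h(2r_i)$ over disjoint balls $B(x_i,r_i)$ with $x_i\in F$ and $r_i\le\delta$. The packing measure $\cP^h(F)$ is the infimum of $\sum_j\cP^h_0(F_j)$ over countable covers of $F$. A superscript $s$ stands for $h(r)=r^s$. A non-empty compact set $F$ is \emph{$h$-regular} if it carries a measure $\nu$ with $\nu(B(x,r))\asymp h(r)$ for $x\in F$ and $0<r\le1$.

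\begin{itheorem}\label{t:B}
Let $0\le\beta\le\alpha<d$ with $\alpha>0$, and suppose $\Omega$ fails the cone condition. There is a compact set $K\subset\R^d$ with $\dimL K=\beta$ and $\dimH K=\dimA K=\alpha$ such that, for every $E\in\cG_K$ and every gauge $h$:
\begin{enumerate}
\item $\dimO F\le\beta$ for every non-empty $F\subset E$;
\item $\dimA F<\alpha$ for every $h$-regular $F\subset E$;
\item for each of $\cH^h$ and $\cP^h$, the set $E$ is either null or non-$\sigma$-finite.
\end{enumerate}
\end{itheorem}

The case $\beta=0$ gives Theorem~\ref{t:A}(ii), since a point will do when $\alpha=0$. The case $\beta=\alpha$ shows that Orponen's question has a negative answer even for sets with equal lower and Assouad dimensions, and even if a gauge may be chosen to suit the microset. By (iii), the Hausdorff measure in Proposition~\ref{p:Fu} cannot in general be made $\sigma$-finite, and the packing measure in Proposition~\ref{p:BOR}(ii) cannot in general be made positive.

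We prove Theorem~\ref{t:B} in Section~\ref{s:neg}. We borrow from \cite{BOR} the idea of superimposing periodic sets of scales on which there is little branching. For (ii) and (iii), we add a mechanism which lets the address of a cylinder determine the sizes of its distant descendants, and which survives every magnification.

Our last result, proved in Section~\ref{s:pack}, is the sharp form of Proposition~\ref{p:BOR}(ii).

\begin{itheorem}\label{t:C}
If $K\subset\R^d$ is non-empty and compact and $\beta=\dimL K$, then
\[
 \inf_{F\in\Tan(K)}\cP_0^\beta(F)\le2^\beta.
\]
For every $0\le\beta<d$, equality holds for some $K$ of lower dimension $\beta$.
\end{itheorem}

We do not claim that the infimum is attained. Throughout, $\log$ denotes the base $2$ logarithm.

\section{Uniform subsets of microsets}\label{s:pos}

This section contains the proof of Theorem~\ref{t:A}(i). After a homothety, $K\subset[0,1)^d$. Let $\alpha=\dimA K$. We may assume $\alpha>0$, since otherwise $F=\{0\}$ works.

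We first simplify $\Omega$. Discard the windows with $m<C$, replace each remaining $(u,m)$ by $(\lceil u\rceil,\lceil m\rceil)$, and add the windows $(0,m)$ for $m\in\N$. None of these steps increases $\dimO$. We may therefore assume that all windows are integral and, after increasing $C$, that
\begin{equation}\label{e:cone}
 \{u:(u,m)\in\Omega\text{ for some }m\le L\}\text{ is covered by $C$ intervals of length $L$}
\end{equation}
for every $L\in\N$.

\subsection{A maximal inequality}

The following inequality is due to \cite{NS,BJR}. We include the short proof.

\begin{lemma}\label{l:max}
Let $f\colon\Z\to[0,\infty)$ be finitely supported and let $\delta>0$. There are at most $4C\|f\|_1/\delta$ integers $n$ such that $\sum_{i=1}^m f(n+u+i)\ge\delta m$ for some $(u,m)\in\Omega$.
\end{lemma}

\begin{proof}
Call an interval of integers \emph{heavy} if $f$ has average at least $\delta$ on it. There are finitely many heavy intervals. Choosing greedily by length, we find disjoint heavy intervals $I_p$ such that every heavy interval meets some $I_p$ which is at least as long. Suppose $\{n+u+1,\dots,n+u+m\}$ meets $I_p$, where $(u,m)\in\Omega$ and $m\le L=\#I_p$. Then $n+u$ lies in an interval of length $2L$ determined by $I_p$, so \eqref{e:cone} leaves at most $C(3L+1)\le4CL$ values for $n$. Finally, $\sum_p\#I_p\le\|f\|_1/\delta$.
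\end{proof}

\subsection{Choosing a scale and a location}

Let $Q_n(x)$ be the half-open dyadic cube of generation $n$, that is, of side $2^{-n}$, which contains $x$. Let $H(q)$ be the maximum, over dyadic cubes $Q\subset[0,1)^d$, of the number of subcubes $q$ generations below $Q$ which meet $K$. Then $q^{-1}\log H(q)\to\alpha$. Since $H$ is submultiplicative, $H(q)\ge2^{\alpha q}$ for all $q$.

\begin{lemma}\label{l:select}
There is a function $e\colon\N\to[0,\alpha]$ tending to $0$ with the following property. For every $J\in\N$, there are a dyadic cube $Q$ of generation $n\ge J$, a finitely supported probability measure $\nu$ on $K\cap Q$, and a set $A\subset\supp\nu$ with $\nu(A)\ge1/2$, such that
\begin{equation}\label{e:decay}
 \nu(Q_{n+u+m}(x))\le2^{-(\alpha-e(m))m}\,\nu(Q_{n+u}(x))
\end{equation}
for all $x\in A$ and all $(u,m)\in\Omega$ with $u+m\le J$.
\end{lemma}

\begin{proof}
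For $j\in\N$, let $\varepsilon_j=2^{-j}/(64Cj)$, choose $q_j$ with $\log H(q_j)+2\le(\alpha+\varepsilon_j)q_j$, and put $m_j=4djq_j$. Define
\[
 e(m)=\min\bigl(\{\alpha\}\cup\{1/j:m_j\le m\}\bigr).
\]
Given $J$, let $N=4Jq_1\cdots q_J$. Take a cube, of generation $p$ say, which attains $H(N)$. Choose a point of $K$ in each of the corresponding $H(N)$ subcubes, and let $\mu$ be the uniform probability measure on these points. For $x\in\supp\mu$ and $0\le i\le N$, set $S_i(x)=-\log\mu(Q_{p+i}(x))$. This is non-decreasing in $i$, with $S_0=0$ and $S_N\ge\alpha N$.

Fix $j\le J$, write $q=q_j$, and let $\Delta_l=S_{lq}-S_{(l-1)q}$ for $1\le l\le N/q$. A cube has at most $H(q)$ subcubes of positive mass $q$ generations below it. Hence $\mu\{\Delta_l>\log H(q)+t\}\le2^{-t}$ for $t\ge0$, and
\[
 \int(\Delta_l-\alpha q)^+\,d\mu\le\log H(q)-\alpha q+2\le\varepsilon_jq.
\]
Define $f_x(i)=(\alpha-\Delta_l(x)/q)^+$ for $(l-1)q<i\le lq$, and $f_x=0$ outside $[1,N]$. Since $\sum_l(\Delta_l-\alpha q)\ge0$ pointwise, the negative parts in this sum are dominated by the positive parts. Thus
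\begin{equation}\label{e:deficit}
 \int\|f_x\|_1\,d\mu(x)\le\varepsilon_jN.
\end{equation}
If $m\ge m_j$ and $0\le a\le N-m$, then summing the $\Delta_l$ with $[(l-1)q,lq]\subset[a,a+m]$ gives
\begin{equation}\label{e:increment}
 S_{a+m}(x)-S_a(x)\ge\alpha(m-2q)-\sum_{i=1}^mf_x(a+i)\ge\Bigl(\alpha-\frac1{2j}\Bigr)m-\sum_{i=1}^mf_x(a+i).
\end{equation}

For an integer $N/4<i\le N/2$, call $(i,x)$ \emph{bad} if there are $j\le J$ and $(u,m)\in\Omega$ with $m\ge m_j$, $u+m\le J$ and
\[
 S_{i+u+m}(x)-S_{i+u}(x)<(\alpha-1/j)m.
\]
By \eqref{e:deficit}, \eqref{e:increment} and Lemma~\ref{l:max} with $\delta=1/(2j)$, the $\mu$-average number of bad $i$ is at most $\sum_j8Cj\varepsilon_jN\le N/8$. So for some $i$, the points $x$ with $(i,x)$ not bad have mass at least $1/2$. They therefore carry at least half the mass of some cube $Q$ of generation $n=p+i\geq J$ with $\mu(Q)>0$. Let $A$ be the set of these points in $Q$, and let $\nu=\mu|_Q/\mu(Q)$. Since $m_j\le J$ implies $j\le J$, and \eqref{e:decay} is trivial when $e(m)=\alpha$, the lemma follows.
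\end{proof}

\subsection{Pruning and passing to the limit}

To turn \eqref{e:decay} into a lower bound for covering numbers, we remove the cubes in which $A$ has too little mass.

\begin{proof}[Proof of Theorem~\ref{t:A}(i)]
For an integer $u\ge0$, let $m(u)=\inf\{m:(u,m)\in\Omega\}\in\N\cup\{\infty\}$. By \eqref{e:cone}, at most $2CL$ values of $u$ have $m(u)\le L$. Hence there is a $\kappa>0$ with
\[
 \kappa\sum_{u=0}^\infty\bigl(m(u)^{-2}+(u+1)^{-2}\bigr)\le\tfrac14.
\]
Fix $J$ and apply Lemma~\ref{l:select}. As long as there is a dyadic cube $P\subset Q$ of generation $n+u$, with $0\le u\le J$, such that
\[
 0<\nu(A\cap P)<\frac{\kappa\,\nu(P)}{m(u)^2}+\frac{\kappa}{(u+1)^2H(u)},
\]
replace $A$ by $A\setminus P$. No cube is removed twice, so the process stops, and the mass lost is at most $1/4$. For $x$ in the remaining set $A$, the stopping rule and \eqref{e:decay} for the windows $(0,u)$ give
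\begin{equation}\label{e:mass}
 \frac{\kappa}{(u+1)^2H(u)}\le\nu(A\cap Q_{n+u}(x))\le2^{-(\alpha-e(u))u}\qquad(1\le u\le J).
\end{equation}
Similarly, for $(u,m)\in\Omega$ with $u+m\le J$,
\begin{equation}\label{e:count}
 A\cap Q_{n+u}(x)\text{ meets at least }\kappa m^{-2}2^{(\alpha-e(m))m}\text{ cubes of generation }n+u+m.
\end{equation}

Choose $x_J\in A$ and put $T_J(z)=(z-x_J)/\diam Q$. Along a subsequence of $J\to\infty$, the sets $T_J(K)\cap B(0,1)$ converge to some $E\in\Tan(K)$, the sets $T_J(A)$ converge to a compact set $F\subset E$, and the images of $\nu|_A$ converge weakly to a measure $\nu_\infty$ on $F$. The map $T_J$ sends cubes of generation $n+u$ to cubes of diameter $2^{-u}$. So \eqref{e:mass} gives $\nu_\infty(B(y,r))=r^{\alpha+o(1)}$ uniformly in $y\in F$, and in particular $\dimH F\ge\alpha$.

Among the cubes in \eqref{e:count}, a proportion of at least $2^{-d}$ can be chosen pairwise non-adjacent. Separated sets persist in the limit. Thus, for $y\in F$ and $(u,m)\in\Omega$, the set $F\cap B(y,2^{-u})$ contains at least $2^{-d}\kappa m^{-2}2^{(\alpha-e(m))m}$ points at mutual distance at least $2^{-u-m}/\sqrt d$. Hence $\dimO F\ge\alpha$. The reverse inequalities hold because $\dimA F\le\alpha$.
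\end{proof}

\section{Sets with only irregular microsets}\label{s:neg}

We now prove Theorem~\ref{t:B}. The set $K$ is built by repeatedly replacing a cube by $2^d$ smaller cubes in its corners. The cube with address $w$ has side $r_{\tau(w)}$, where $(r_t)$ is a sequence of scales and $\tau$ is an integer-valued ``clock''. The scales are responsible for (i), and the clock for (ii) and (iii).

\subsection{Constructing the scales}

Here $|\cdot|$ denotes Lebesgue measure on $\R$. The next proof uses a standard random construction of a thin additive complement; estimates of this kind go back to Lorentz \cite{Lo}.

\begin{lemma}\label{l:gaps}
Suppose $\Omega$ fails the cone condition, and let $0<\eta<1$. There are a Borel set $G\subset\R$ and $\theta\in[1-\eta,1]$ such that:
\begin{enumerate}
\item for each $j\in\N$, there is a finite set $\Omega_j\subset\Omega$ of windows with $m\ge j$ such that, for every $p\in\R$, some $(u,m)\in\Omega_j$ satisfies $[p+u,p+u+m]\subset G$;
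\item both $|[0,m]\setminus G|$ and $\sup_u|[u,u+m]\setminus G|$ equal $(\theta+o(1))m$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$ and an integer $C\ge j$ with $3(1+\ln C)/C\le2^{-j}\eta$. Since the cone condition fails, there are $L\in\N$ and a set $\Omega_j\subset\Omega$ of $C$ windows with $C\le m\le L$ for which the integers $\lfloor u/L\rfloor$ are distinct. Let $D$ be the set of these integers, and fix an integer $P>\max D$.

Select each residue class modulo $P$ independently with probability $(\ln C)/C$. Each of the $P$ translates of $D$ modulo $P$ is missed with probability at most $1/C$; add one class for every missed translate. Taking expectations, we obtain a periodic set $S\subset\Z$ of density at most $(1+\ln C)/C$ which meets every translate of $D$. The set
\[
 G_j=\bigcup_{s\in S}[sL,(s+3)L]
\]
has an integer period and density $\delta_j\le2^{-j}\eta$. Given $p\in\R$, choose $(u,m)\in\Omega_j$ with $\lfloor p/L\rfloor+\lfloor u/L\rfloor\in S$. Then $[p+u,p+u+m]\subset G_j$.

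This property is shared by all translates of $G_j$. Translate $G_j$ so that the periodic function $m\mapsto\int_0^m(\mathbf 1_{G_j}-\delta_j)$ is maximal at $0$. Then $|G_j\cap[0,m]|\le\delta_jm$ for all $m\ge0$. Let $G=\bigcup_jG_j$, and let $\theta_J$ be the density of the complement of the periodic set $G_1\cup\dots\cup G_J$. We have
\[
 \Bigl(\theta_J-\sum_{j>J}\delta_j\Bigr)m-O_J(1)\le|[0,m]\setminus G|\le\sup_u|[u,u+m]\setminus G|\le\theta_Jm+O_J(1),
\]
so (ii) holds with $\theta=\lim_J\theta_J$.
\end{proof}

Take $\eta$ so small that $\alpha'=\beta+(\alpha-\beta)/\theta<d$. For $u\ge0$, set
\[
 \Sigma(u)=\beta u+(\alpha'-\beta)\,|[0,u]\setminus G|.
\]
This function is $\alpha'$-Lipschitz, $\Sigma(u)/u\to\alpha$, and, uniformly in $u$,
\begin{equation}\label{e:Sigma}
 \beta m\le\Sigma(u+m)-\Sigma(u)\le(\alpha+o(1))m.
\end{equation}
The first inequality is an equality if $[u,u+m]\subset G$. Fix an integer $M\ge2$ so large that $\gamma=d/(M\alpha')$ satisfies $\gamma(M-1)>1$. For integers $t\ge0$, let $r_t=2^{-u_t}$, where $u_t$ is the least solution of $\Sigma(u_t)=dt/M$. Then
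\begin{equation}\label{e:scales}
 r_{t+1}\le2^{-\gamma}r_t,\qquad \sup_{u\in\R}\#\{t:2^{-u-m}<r_t\le2^{-u}\}\le(M\alpha/d+o(1))m.
\end{equation}

\subsection{Constructing the clock}

Let $X=(\{0,1\}^d)^{\N}$. For a finite word $w$ in the alphabet $\{0,1\}^d$, write $|w|$ for its length and $[w]\subset X$ for its cylinder.

For $k\in\N$, let $L_k=2\cdot4^k$. A \emph{$k$-block} is an interval of integers $I=(jL_k,(j+1)L_k]$ with $j\ge0$. Its \emph{sites} are the $2^k$ odd multiples of $2^k$ which it contains. Every even positive integer is a site of exactly one block. The odd positive integers are called \emph{free positions}.

Each $k$-block $I$ stores a number $U_I(x)\in\{0,\dots,2^k-1\}$. Its binary digits, \emph{least significant first}, are the first coordinates of the letters of $x$ at the first $k$ sites of $I$. For $0\le a<2^k$, let $\psi_I(a,n)$ count the sites $p$, among the first $a$ sites of $I$, with $p+L_k\le n<p+3L_k$. Then
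\begin{equation}\label{e:psi}
\begin{gathered}
 0\le\psi_I(a+1,n)-\psi_I(a,n)\le1,\qquad \psi_I(a,n)=a\ \text{ if }n\in I+2L_k,\\
 \psi_I(a,n)=0\ \text{ unless }\max I<n\le\max I+3L_k.
\end{gathered}
\end{equation}
Summing over the blocks of all levels $k$, define the \emph{initial clock} by
\[
 \tau_n(x)=Mn+\sum_I\psi_I(U_I(x),n)\qquad(n\ge0).
\]
This depends only on $x_1,\dots,x_{n-1}$. In particular, we may write $\tau(w)=\tau_{|w|}(x)$ for any $x\in[w]$.

Magnifications will lead to limits of shifts of $\tau$. Any sequence of words $w_i$ has a subsequence along which $|w_i|\bmod L_k$ is eventually constant for every $k$, and $\tau(w_iv)-\tau(w_i)$ is eventually constant for every word $v$. (The latter quantity is bounded by the increment estimate proved below.) We call the limit $v\mapsto\lim_i(\tau(w_iv)-\tau(w_i))$ a \emph{clock}. Its $k$-blocks are those translates by $-|w_i|$ of the original $k$-blocks which lie in $\N$, for large $i$. They tile all but fewer than $L_k$ initial elements of $\N$. Sites, free positions, $U_I$ and $\psi_I$ are translated in the same way. Thus the free positions form a parity class, and \eqref{e:psi} still holds. Taking each $w_i$ empty gives the initial clock.

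\begin{lemma}\label{l:clock}
Every clock $\tau$ has the following properties.
\begin{enumerate}
\item The value $\tau_n(x)$ depends only on $x_1,\dots,x_{n-1}$, and for $m\in\N$,
\[
 |\tau_{n+1}(x)-\tau_n(x)-M|\le1,\qquad|\tau_{n+m}(x)-\tau_n(x)-Mm|\le6\sqrt m.
\]
\item If $x$ and $y$ differ only at free positions and sites of blocks, then
\[
 \tau_n(x)-\tau_n(y)=\sum_I\bigl(\psi_I(U_I(x),n)-\psi_I(U_I(y),n)\bigr).
\]
\item If $|w|=|w'|$, there is an $n_0$ such that $\tau_n(wx)=\tau_n(w'x)$ for all $n\ge n_0$ and $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (i) for the initial clock. The total contribution of the $k$-blocks lies in $[0,2^{k+1}]$. It changes only at odd multiples of $2^k$, and then by at most $1$. This gives the first estimate. In $m$ steps, the levels with $2^k\le\sqrt m$ contribute a change of at most $4\sqrt m$, and the other levels change at most $\sqrt m+1$ times in total. This gives the second estimate.

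For fixed $n$, both sides of (ii) depend only on the first $n$ letters. So we may assume that $x$ and $y$ differ in finitely many positions, and then apply the definition of the initial clock to $w_ix$ and $w_iy$ for large $i$.

For (iii), it suffices to change the letter at a single position $p$. Let $k_i$ be the $2$-adic valuation of $|w_i|+p$. It is eventually constant or tends to infinity. If it is eventually $0$, the letter has no effect. If it is eventually $k\ge1$, the letter has no effect for $n\geq p+4L_k$. Finally, the letter can influence increments only at later odd multiples of $2^{k_i}$, which are at least $2^{k_i+1}$ steps away. So if $k_i\to\infty$, it has no effect in the limit.
\end{proof}

\subsection{The set and its microsets}

Given a clock $\tau$ and positive numbers $r_t$ satisfying \eqref{e:scales}, define
\[
 \pi(x)=\sum_{n=1}^\infty\bigl(r_{\tau_{n-1}(x)}-r_{\tau_n(x)}\bigr)x_n.
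\]
We call $\pi(X)$ a \emph{model set}. Each $\pi[w]$ lies in a cube of side $r_{\tau(w)}$, and the cubes of the children of $w$ sit in its corners. Put $c=1-2^{1-\gamma(M-1)}>0$. If $w$ is the longest common prefix of $x\neq y$, then
\begin{equation}\label{e:dist}
 c\,r_{\tau(w)}\le|\pi(x)-\pi(y)|\le\sqrt d\,r_{\tau(w)}.
\end{equation}

Let $W_t$ be the set of words with $\tau(w)\ge t$ which have no proper prefix with this property. Their cylinders partition $X$, and $t\le\tau(w)\le t+M$ for $w\in W_t$. By Lemma~\ref{l:clock}(i), if $t\leq t'$, $w\in W_t$ and $wv\in W_{t'}$, then
\begin{equation}\label{e:length}
 |v|=(t'-t)/M+O\bigl(1+\sqrt{t'-t}\bigr).
\end{equation}
Let $t(u)$ be the least $t$ with $r_t\le2^{-u}$. By \eqref{e:dist}, the sets $\pi[w]$ for $w\in W_{t(u)}$ have diameter at most $\sqrt d\,2^{-u}$ and mutual distance at least $c2^{-u}$. We call them \emph{$u$-pieces}. A ball of radius $2^{-u}$ centred in $\pi(X)$ meets $O(1)$ $u$-pieces and contains a $(u+d)$-piece.

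Let $K$ be the model set given by the initial clock and the scales $r_t=2^{-u_t}$.

\begin{lemma}\label{l:dims}
We have $\dimL K=\beta$ and $\dimH K=\dimA K=\alpha$, and $K$ satisfies Theorem~\ref{t:B}(i).
\end{lemma}

\begin{proof}
Here $t(u)=M\Sigma(u)/d+O(1)$ for $u\ge0$. For fixed $w$, the words $v$ in \eqref{e:length} satisfy $\sum_v2^{-d|v|}=1$, so \eqref{e:length} determines their number. Counting pieces gives
\begin{equation}\label{e:cover}
 \log N_{2^{-u-m}}(K\cap B(x,2^{-u}))=\Sigma(u+m)-\Sigma(u)+O(1+\sqrt m)
\end{equation}
for all $x\in K$ and $u,m\ge0$. By \eqref{e:Sigma}, and since $G\cap[0,\infty)$ contains arbitrarily long intervals, $\dimL K=\beta$ and $\dimA K\le\alpha$. The image of the uniform Bernoulli measure gives each $u$-piece mass $2^{-(\alpha+o(1))u}$, so $\dimH K\ge\alpha$.

Let $E=\lim_i\lambda_i(K-x_i)\cap B(0,1)$ and $j\in\N$. As $\Omega_j$ is finite, some $(u,m)\in\Omega_j$ satisfies $\log\lambda_i+[u,u+m]\subset G$ for infinitely many $i$. Consider a $2^{-u-m}$-separated subset of $E$ lying in a ball of radius $2^{-u}$. For large $i$, it is approximated by a $2^{-u-m-1}$-separated subset of $\lambda_i(K-x_i)$ of diameter at most $3\cdot2^{-u}$. By \eqref{e:cover}, it therefore has at most $2^{\beta m+O(\sqrt m)}$ points. Since $m\ge j$ is arbitrarily large, $\dimO F\le\beta$ for all non-empty $F\subset E$.
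\end{proof}

The remaining assertions will be proved for all model sets. This is enough, by the next lemma.

\begin{lemma}\label{l:micro}
If $E\in\cG_K$ is infinite, then there are a model set $\pi'(X)$, a word $w$ and $z\in\R^d$ with $\pi'[w]\subset E-z\subset\pi'(X)$.
\end{lemma}

\begin{proof}
Write $E=\lim_i\lambda_i(K-x_i)\cap B(0,1)$. As $K$ has no isolated points, there is a longest word $w_i$ with $K\cap B(x_i,1/\lambda_i)\subset\pi[w_i]$. By \eqref{e:dist}, $\lambda_ir_{\tau(w_i)}\le2/c$. Pass to a subsequence along which the $w_i$ define a clock $\tau'$ and the limits
\[
 r'_t=\lim_i\lambda_ir_{\tau(w_i)+t}\quad(t\geq0),\qquad z=\lim_i\lambda_i\bigl(\pi(w_i00\ldots)-x_i\bigr)
\]
exist. The numbers $r'_t\ge0$ inherit \eqref{e:scales}. Define $\pi'$ using $\tau'$ and $(r_t')$. Then $\lambda_i(\pi(w_ix)-x_i)\to z+\pi'(x)$ uniformly in $x\in X$. Hence $Y=z+\pi'(X)$ contains $E$, and $E$ contains every point of $Y$ in the open unit ball. If some $r'_t$ vanished, $Y$ would be finite. So $\pi'(X)$ is a model set. Since $0\in Y$, the set $E$ contains $z+\pi'[w]$ for some $w$.
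\end{proof}

\subsection{Regular subsets}

\begin{proposition}\label{p:regular}
If $F$ is an $h$-regular subset of a model set, then $\dimA F<\alpha$.
\end{proposition}

\begin{proof}
Let $\nu$ be the corresponding measure, and let $\cT=\{w:\pi[w]\cap F\ne\varnothing\}$. Since $F\cap B(x,2r)$ is covered by $O(1)$ balls of radius $r$ centred in $F$, we have $h(2r)\asymp h(r)$ for small $r$. By \eqref{e:dist}, $\nu(\pi[w])\asymp h(r_t)$ for all large $t$ and $w\in W_t\cap\cT$. Consequently, for such $w$ and $t'\ge t$,
\begin{equation}\label{e:homog}
 \#\{v:wv\in W_{t'}\cap\cT\}\asymp h(r_t)/h(r_{t'}).
\end{equation}

We claim that, if $k$ is large enough, no word has all of its extensions by $5L_k$ letters in $\cT$. Suppose $w_0$ is such a word, and take a $k$-block $I\subset(|w_0|,|w_0|+2L_k]$. Choose extensions $w$ and $w'$ of $w_0$, of length $\max I$, which differ only at sites of $I$ and have $U_I=0$ and $U_I=2^k-1$ respectively. By Lemma~\ref{l:clock}(ii) and \eqref{e:psi}, $\tau(w)$ and $\tau(w')$ have a common value $t\geq L_k$, so $w,w'\in W_t$. Moreover,
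\[
 \tau(w'v)=\tau(wv)+2^k-1\qquad\text{whenever }L_k<|v|\le2L_k.
\]
Let $t'=t+3ML_k/2$. If $w'v\in W_{t'}$ and $k$ is large, then $L_k<|v|\le2L_k$ by \eqref{e:length}, and so $\tau(wv)\le t'+M+1-2^k$. Thus $wv$ needs at least $2^k/(M+1)-1$ further letters to reach $W_{t'}$. It follows that $w$ has at least $2^{2^k/(M+1)-1}$ times as many extensions in $W_{t'}$ as $w'$ does. All these extensions add at most $3L_k$ letters, so they belong to $\cT$. For large $k$ this contradicts \eqref{e:homog}, proving the claim.

By the claim, there is an $\varepsilon>0$ such that every word has $O(2^{(1-\varepsilon)dn})$ extensions by $n$ letters in $\cT$. By \eqref{e:scales} and \eqref{e:length}, passing from a $u$-piece to a $(u+m)$-piece adds at most $(\alpha/d+o(1))m$ letters, uniformly in $u$. Hence $\dimA F\le(1-\varepsilon)\alpha$.
\end{proof}

\subsection{Hausdorff and packing measures}

Fix a model set and a gauge $h$. Let $\omega$ be either $A\mapsto\cH^h(\pi A)$ or $A\mapsto\cP^h(\pi A)$; both are Borel regular measures on $X$. If $|w|=|w'|$, then $\pi(wx)-\pi(w'x)$ depends on finitely many letters of $x$, by Lemma~\ref{l:clock}(iii). Translation invariance therefore gives
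\begin{equation}\label{e:inv}
 \omega(wA)=\omega(w'A)\qquad\text{for all Borel sets }A\subset X.
\end{equation}
We will show that $\omega$ is zero if it is $\sigma$-finite. As in the classical example of Davies \cite{Da}, the obstruction is that a $\sigma$-finite measure cannot be positive on uncountably many disjoint Borel sets.

For each $k$, select the fifteen $k$-blocks whose least element lies in $(L_k,16L_k]$. List the selected blocks as $I_1,I_2,\dots$, let $k_i$ be the level of $I_i$, and write $U_i=U_{I_i}$. We use three properties of this selection.
\begin{itemize}
\item[(a)] $\sum_i2^{-k_i}<\infty$.
\item[(b)] Each $n$ lies in at most $12$ of the intervals $[\min I_i,\max I_i+3L_{k_i}]$.
\item[(c)] Each large $n$ lies in $I_i+2L_{k_i}$ for some $i=i(n)$, and $i(n)\to\infty$.
\end{itemize}
For (b), the intervals of level $k$ lie in $(L_k,20L_k]$, so at most three levels contribute, each at most four intervals. For (c), if $4L_k<n\le16L_k=4L_{k+1}$, then the $k$-block containing $n-2L_k$ is selected.

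\begin{lemma}\label{l:escape}
If $\omega$ is $\sigma$-finite, then $\omega\{x:U_i(x)\to\infty\}=0$.
\end{lemma}

\begin{proof}
Suppose not. By Egorov's theorem, there is a compact set $A$ with $\omega(A)>0$ such that $a_i=\min_AU_i\to\infty$. For $x\in A$, obtain $x^*$ by rewriting the digits which encode the $U_i$, so that $U_i(x^*)=U_i(x)-a_i$ for all $i$. Subtraction is a bijection modulo every power of $2$, and the least significant digits come first. Hence $x^*$ and $y^*$ first differ at the same position as $x$ and $y$. By Lemma~\ref{l:clock}(ii), \eqref{e:psi} and (c), there are numbers $D_n\to\infty$ with
\[
 \tau_n(x^*)\le\tau_n(x)-D_n\qquad\text{for all }x\in A.
\]

We use this gain to insert infinitely many new letters. Choose a non-decreasing, unbounded sequence of even integers $s_n\ge0$ with $D_{n-1}-(M+1)s_n\to\infty$. The map $n\mapsto n+s_n$ sends the free positions injectively into themselves and misses infinitely many of them. Let $\sigma$ be any assignment of letters to the missed positions. Obtain $f_\sigma(x)$ from $x^*$ by moving the letter at each free position $n$ to $n+s_n$ and filling the missed positions with $\sigma$. This does not affect the clock.

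If $x,y\in A$ first differ at position $n$, then $f_\sigma(x)$ and $f_\sigma(y)$ differ at some position at most $n+s_n$. By \eqref{e:scales} and \eqref{e:dist}, there is an $n_0$ such that, if $n>n_0$,
\[
 |\pi f_\sigma(x)-\pi f_\sigma(y)|\ge c\,r_{\tau_{n-1+s_n}(x^*)}\ge c\,2^{\gamma(D_{n-1}-(M+1)s_n)}r_{\tau_{n-1}(x)}\ge|\pi(x)-\pi(y)|.
\]
Choose a word $w$ of length $n_0$ such that $A'=A\cap[w]$ has positive measure. Then $\pi(A')$ is a $1$-Lipschitz image of $\pi f_\sigma(A')$. Such maps increase neither $\cH^h$ nor $\cP^h$, so $\omega(f_\sigma(A'))>0$. But the uncountably many compact sets $f_\sigma(A')$ are disjoint, which is a contradiction.
\end{proof}

\begin{proposition}\label{p:null}
If $\omega$ is $\sigma$-finite on some cylinder, then $\omega(X)=0$.
\end{proposition}

\begin{proof}
By \eqref{e:inv}, $\omega$ is $\sigma$-finite on $X$.

\emph{Packing measure.} The set $\pi(X)$ is a countable union of sets of finite pre-measure. These may be taken closed, since a finite family of disjoint closed balls stays disjoint when the centres are moved slightly. By Baire's theorem, $\omega$ is finite on some cylinder. By \eqref{e:inv}, $\omega$ is then a finite multiple of the uniform Bernoulli measure. For that measure, $U_i\to\infty$ almost surely, by (a) and the Borel--Cantelli lemma. So Lemma~\ref{l:escape} gives $\omega(X)=0$.

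\emph{Hausdorff measure.} Suppose $\omega(X)>0$, and let $\nu$ be a probability measure with the same null sets. By Lemma~\ref{l:escape}, there is an integer $a$ such that, with positive probability, $U_i=a$ infinitely often. For all large $i$, choose an integer $a<b_i<2^{k_i}$ with $\nu\{U_i=b_i\}\le2^{1-k_i}$. By (a), for some $i_0$ the set
\[
 A=\{x:U_i(x)=a\text{ infinitely often, and }U_i(x)\ne b_i\text{ for all }i\ge i_0\}
\]
has positive measure. Define $g\colon X\to X$ by decreasing $U_i$ by one whenever $i\ge i_0$ and $a<U_i\le b_i$, leaving all other digits unchanged.

We first show that $g$ maps null sets to null sets. Let $|w|=n$ and $y\in[w]$. The first $n$ letters of $g(y)$ are determined by $w$, together with the knowledge of which of the $U_i$ with $n\in I_i$ are decreased. By (b), there are at most $2^{12}$ possibilities. Also $\tau_n(g(y))\ge\tau(w)-12$, by (b), \eqref{e:psi} and Lemma~\ref{l:clock}(ii). Thus $g[w]$ is covered by $O(1)$ cylinders $[v]$ with $|v|=n+12$ and $\tau(v)\ge\tau(w)$. It follows that $\pi g[w]$ is covered by $O(1)$ sets of diameter at most $c\,r_{\tau(w)}$. By \eqref{e:dist}, any set $V\subset X$ with at least two points lies in a cylinder $[w]$ with $c\,r_{\tau(w)}\le\diam\pi(V)$. Applying this to the members of a cover, we get $\omega(g(S))\le O(1)\,\omega(S)$ for every $S\subset X$.

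For $\sigma\in\{a,a+1\}^{\N}$, let $S_\sigma$ be the set of $y$ such that $U_i(y)\in\{a,a+1\}$ for infinitely many $i\ge i_0$ and these values, in order, form the sequence $\sigma$. The $S_\sigma$ are disjoint Borel sets. Given $x\in A$, define $y$ by the following changes for $i\ge i_0$: increase $U_i$ by one if $a<U_i(x)<b_i$, and set $U_i(y)=\sigma_j$ if $i$ is the $j$th index with $U_i(x)=a$. Since $U_i(x)\ne b_i$, we have $y\in S_\sigma$ and $g(y)=x$. So $g(S_\sigma)\supset A$, and every $S_\sigma$ has positive measure. This contradicts $\sigma$-finiteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Lemma~\ref{l:dims} gives the dimensions of $K$ and (i). Parts (ii) and (iii) are immediate for finite microsets. For infinite microsets, they follow from Lemma~\ref{l:micro} and Propositions~\ref{p:regular} and~\ref{p:null}.
\end{proof}

\section{The optimal constant for packing pre-measure}\label{s:pack}

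It remains to prove Theorem~\ref{t:C}. As in \cite{BOR}, the upper bound comes from a measure which gives every ball a large mass. We obtain it by minimizing a density over balls, which avoids the losses caused by a system of cubes.

\subsection{Balls of least density}

\begin{proposition}\label{p:upper}
Let $K\subset\R^d$ be non-empty and compact with $\dimL K=\beta$. For every $0<\rho<1$, there is an $F_\rho\in\Tan(K)$ with $\cP_0^\beta(F_\rho)\le(2/\rho)^\beta$.
\end{proposition}

\begin{proof}
Let $n\in\N$ and $t=\beta+1/n$. Restricting to $R\le1/n$ does not change the lower dimension. So there are $x_0\in K$, $0<\delta\le R\le1/n$, and a finite set $Z$ whose closed $\delta$-neighbourhood contains $K\cap B(x_0,R)$, such that $\#Z\le(R/(n\delta))^t$.

Call $B(x,r)$ \emph{admissible} if $x\in K$, $r\ge\delta$ and $B(x,r)\subset B(x_0,R)$. Define its \emph{density} to be $r^{-t}\#(Z\cap B(x,r))$. Every admissible ball meets $Z$, so the infimum of the densities is positive. Choose an admissible ball $B(x_n,R_n)$ whose density is at most $1+1/n$ times this infimum, and at most the density of $B(x_0,R)$. Then $R_n^{-t}\le(n\delta)^{-t}$, so $\delta/R_n\le1/n$.

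Let $F_n=R_n^{-1}(K-x_n)\cap B(0,1)$, and let $\nu_n$ be the uniform probability measure on $R_n^{-1}(Z-x_n)\cap B(0,1)$. By the choice of the ball,
\[
 \nu_n(B(y,s))\ge\frac{s^{\beta+1/n}}{1+1/n}\qquad\text{if }y\in F_n,\ s\ge1/n\text{ and }B(y,s)\subset B(0,1).
\]
Along a subsequence, $F_n\to F$ and $\nu_n\to\nu$ weakly. Suppose $y\in F$ and $B(y,s)\subset B(0,1)$. For $0<s'<s$ and large $n$, this ball contains a ball of radius $s'$ centred in $F_n$. Hence $\nu(B(y,s))\ge\limsup_n\nu_n(B(y,s))\ge s^\beta$. Summing over a packing gives $\cP_0^\beta(F\cap B(0,\rho))\le2^\beta$.

Finally, let $F_\rho$ be a limit of $(\rho R_n)^{-1}(K-x_n)\cap B(0,1)$ along a further subsequence. It is a weak tangent, and $\rho F_\rho\subset F\cap B(0,\rho)$.
\end{proof}

\subsection{Sharpness}

The extremal sets are self-similar. The inequality \eqref{e:ball} below is known for such sets (see \cite{Fe,Ol}). We derive it from the density theorem \cite[Theorem~6.10]{Ma}: if $\cP^\beta(K)<\infty$, then
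\begin{equation}\label{e:density}
 \liminf_{r\to0}\,(2r)^{-\beta}\cP^\beta(K\cap B(y,r))=1\qquad\text{for $\cP^\beta$-almost every }y\in K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:C}]
The upper bound is Proposition~\ref{p:upper}. For $\beta=0$, a point gives equality. For $0<\beta<d$, let $K$ be the self-similar set generated by the $2^d$ corner cubes of $[0,1]^d$ of side $\rho=2^{-d/\beta}<1/2$. It is Ahlfors--David $\beta$-regular. So $\dimL K=\beta$, and $\mu=\cP^\beta|_K$ is a positive, finite multiple of the natural Bernoulli measure. Let $T\colon K\to K$ be the shift map and let $r_0=(1-2\rho)/2$. For $y\in K$, $n\ge0$ and $r\le r_0$,
\begin{equation}\label{e:self}
 \rho^{-n}(K-y)\cap B(0,r)=(K-T^ny)\cap B(0,r).
\end{equation}

Choose a point $y$ which satisfies \eqref{e:density} and has a dense orbit. Write $B^\circ$ for open balls. If $x\in K$ and $0<r'<r\le r_0$, then $B(T^ny,r')\subset B^\circ(x,r)$ for infinitely many $n$. By \eqref{e:self}, $\mu(B(T^ny,r'))=\rho^{-n\beta}\mu(B(y,\rho^nr'))$. Letting $n\to\infty$ and then $r'\to r$, we obtain
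\begin{equation}\label{e:ball}
 \mu(B^\circ(x,r))\ge(2r)^\beta.
\end{equation}

By \eqref{e:self} again, every weak tangent $F$ is a limit of sets $r^{-1}(K-x)\cap B(0,1)$ with $x\in K$ and $r\in[\rho r_0,r_0]$. By compactness, $F$ contains $r^{-1}(K-x)\cap B^\circ(0,1)$ for one such pair $(x,r)$. Now \eqref{e:ball} gives $\cP_0^\beta(F)\ge\cP^\beta(F)\ge2^\beta$.
\end{proof}

\end{document}
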